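\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ord}{ord}

\title{On the parity of ranks, cranks and mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(a,M;n)$ and $C(a,M;n)$ count the partitions of $n$ whose rank, respectively crank, is $a$ modulo $M$. For every $M$ and every class $a\ne M/2$, we prove that both counts take each parity for $\gg X^{4/5}/\log X$ integers $n\le X$. More generally, we prove a gap theorem for all mock theta functions and weakly holomorphic modular forms with integer coefficients. In any arithmetic progression the number of odd coefficients up to $X$ is either $O(\sqrt X)$ or $\gg X^{4/5}/\log X$, and the number of even coefficients is always $\gg X^{4/5}/\log X$. When $M$ is a power of two, we find a progression on which all counts with $a\neq0$ are almost always even.
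\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Notation}

Put $e(x):=e^{2\pi ix}$, and $q:=e(\tau)$ with $\operatorname{Im}\tau>0$. We write $\eta$ for Dedekind's function and $j$ for Klein's invariant, and we put $\Delta:=\eta^{24}$ and $\vartheta:=\sum_{n\in\Z}q^{n^2}$. For $\gamma\in\SL_2(\Z)$ we always write
\[
\gamma=\begin{pmatrix}\alpha&\beta\\ c&\delta\end{pmatrix},\qquad (f|\gamma)(\tau):=(c\tau+\delta)^{-w}f(\gamma\tau),
\]
where $w\in\Z$ is the weight of $f$.

The ring of rationals with odd denominator is $\Z_{(2)}$. Its elements are even or odd in the obvious sense. Fix a valuation ring $\cO\subset\overline{\Q}$ above $2$, with residue field $k=\overline{\F}_2$. A series $f$ is \emph{integral} if its coefficients lie in $\cO$, and $\overline f$ is then its reduction. We use the letter $\Delta$ for its reduction too, so that
\[
\Delta=\sum_{n\equiv1\ (4)}q^{n^2},\qquad \overline{j}=\Delta^{-1},\qquad \overline\vartheta=1 .
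\]
The least exponent of a series is $\ord$, with $\ord 0=\infty$. If $N$ is odd and $B$ is a power of two, the pieces of the $B$-dissection of a series in $q^{1/N}$ are
\[
S_{b,B}\Big(\sum_n a_nq^n\Big):=\sum_{n-b\,\in\, B\Z_{(2)}}a_nq^n\qquad(b\in\Z).
\]
Estimates in $X$ are meant for large $X$. Their constants may depend on the series and on the progression.

\section{Introduction}

Dyson's rank of a partition is its largest part minus its number of parts \cite{D}. The rank and the Andrews--Garvan crank explain Ramanujan's congruences for the partition function $p(n)$ modulo $5$, $7$ and $11$ \cite{AG,ASD}. Let $N(a,M;n)$ and $C(a,M;n)$ be the numbers of partitions of $n$ whose rank, respectively crank, is congruent to $a$ modulo $M$.

For $M=4$ and $8$ these counts satisfy the identities of Lewis and Santa-Gadea \cite{LSG}, two of which are
\begin{equation}\label{eq:LSG}
C(1,4;2n)=N(2,4;2n),\qquad C(2,8;4n)=N(3,8;4n).
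\end{equation}
Both statistics are distributed symmetrically about $0$ for $n\ge2$, so the class $a=M/2$ always has even size. The first identity therefore forces $C(1,4;2n)$ to be even. Lewis \cite{L} conjectured four more evenness statements modulo $8$, and they follow from Mortenson's dissections together with computations of Garvan \cite{M}. We ask how the parity of the counts behaves for a general modulus, where no such identities are available.

The case $M=1$ is the parity problem for $p(n)$. Parkin and Shanks \cite{PS} conjectured that each parity has density $1/2$. Both parities occur in every progression, by work of Ono \cite{O} and Radu \cite{R}. For a long time the lower bounds stayed near $\sqrt X$. Wang recently reached the exponent $3/4$ \cite{W2}, and then proved the following.

\begin{theorem}\cite[Theorem 1.1]{W3}\label{thm:Wang}
For each $r\ge1$, the coefficients of $\prod_{n\ge1}(1-q^n)^{-r}$ take each parity for $\gg X^{4/5}/\log X$ exponents up to $X$.
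\end{theorem}

His proof takes place in the polynomial ring $\F_2[1/\eta(24\tau)]$ and in explicit cyclic extensions of its fraction field. Ranks and cranks lead instead to forms of arbitrary level, and ranks lead to mock modular forms. In this generality the bounds known to us are of square-root size. Bella\"iche, Green and Soundararajan \cite{BGS} obtain $\gg\sqrt X/\log\log X$ odd coefficients for a weakly holomorphic form that has infinitely many. For even coefficients of eta-quotients see \cite{Za}, and for mock theta functions see \cite{AK,W1}.

Let $4\mid L$. We call a Laurent series $F=\sum a(n)q^n$ over $\Z_{(2)}$ \emph{admissible of level $L$} if it is the holomorphic part of a harmonic Maass form on $\Gamma_1(L)$, of weight in $\frac12\Z$, whose non-holomorphic part is supported on exponents $-du^2$. Here $u\in\Z$, and $d$ runs over a finite set of positive integers. After the usual normalization, this covers all weakly holomorphic forms on congruence subgroups and all mock theta functions in the sense of Zwegers \cite{Zw}, provided that the coefficients are integers.

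\begin{theorem}\label{thm:gap}
Let $F=\sum a(n)q^n$ be admissible of level $L$, and fix a class $r$ modulo $t$. Then
\begin{equation}\label{eq:even}
\#\{1\le n\le X:\ n\equiv r\ (\mathrm{mod}\ t),\ a(n)\ \text{even}\}\gg X^{4/5}/\log X .
\end{equation}
If $a(n_0)$ is odd for one positive $n_0\equiv r\pmod t$ whose squarefree part does not divide $Lt$, then also
\begin{equation}\label{eq:odd}
\#\{1\le n\le X:\ n\equiv r\ (\mathrm{mod}\ t),\ a(n)\ \text{odd}\}\gg X^{4/5}/\log X .
\end{equation}
\end{theorem}

If there is no such $n_0$, the odd coefficients lie in finitely many square classes, as they do for a theta series, and there are $O(\sqrt X)$ of them. Thus no growth exponent strictly between $1/2$ and $4/5$ can occur.

For example, take the fifth order mock theta functions $f_0(q)=1+q-\cdots$ and $f_1(q)=1+q^2-\cdots$. Their normalizations $q^{-1}f_0(q^{60})$ and $q^{11}f_1(q^{60})$ have level dividing a power of $30$ \cite{F,Zw}. We may take $n_0=59$ and $n_0=11$, so both functions have $\gg X^{4/5}/\log X$ coefficients of each parity.

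For ranks and cranks we can treat all moduli at once.

\begin{theorem}\label{thm:rank}
Let $0\le a<M$ with $a\ne M/2$, and let $s(n)$ be $N(a,M;n)$ or $C(a,M;n)$. Then $s(n)$ takes each parity for $\gg X^{4/5}/\log X$ integers $n\le X$. If $M\notin\{3,5\}$, this remains true with $n$ restricted to any class modulo an integer prime to $6M$.
\end{theorem}

An evenness statement of the kind that Lewis conjectured cannot fail only rarely.

\begin{corollary}\label{cor:Lewis}
Suppose that $Mt$ has no prime factor above $3$. Let $s(n)$ be an integer linear combination of the $N(a,M;n)$ and the $C(a,M;n)$. Then either $s(n)$ is even for all $n\ge2$ with $n\equiv r\pmod t$, or it is odd for $\gg X^{4/5}/\log X$ such $n\le X$.
\end{corollary}

Finally, the evenness of $C(1,4;2n)$ has a counterpart for every power of two. Here the exponent $4/5$ improves to $1$.

\begin{theorem}\label{thm:two}
Let $M\ge4$ be a power of two, let $0<a<M$, and let $s(n)$ be $N(a,M;n)$ or $C(a,M;n)$. Then $s(n)$ is even for almost all multiples $n$ of $M/2$. If it is odd for one positive multiple, then it is odd for $\gg X/\log X$ multiples up to $X$.
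\end{theorem}

Since $N(M/2-1,M;M/2)=1$, the last assertion applies to $N(M/2-1,M;n)$ for each such $M$. In particular it applies to $N(1,4;n)$, to $N(3,8;n)$ and, by \eqref{eq:LSG}, to $C(2,8;n)$.

We do not improve Wang's exponent for $p(n)$ itself, and we do not prove that odd values have positive density in any case. The plan of Section \ref{sec:pole} is taken from \cite{W3}: subtract two Hecke images at primes of size $B^3$, and multiply together the pieces of the $B$-dissection. Our main new tool is Proposition \ref{prop:dissect}, which controls the dissections of every series algebraic over $k(\Delta)$. In place of Wang's cyclic extensions we use expansions at other cusps. These are controlled by a theorem of Deligne and Rapoport, as in \cite{AK,R}.

Section \ref{sec:prelim} collects facts on modular forms, and Section \ref{sec:dissect} treats dissections of algebraic series. Sections \ref{sec:pole} and \ref{sec:nopole} deal with forms that do and do not have a pole modulo $2$. Theorem \ref{thm:gap} is proved in Section \ref{sec:gap}, Theorem \ref{thm:rank} and Corollary \ref{cor:Lewis} in Section \ref{sec:rank}, and Theorem \ref{thm:two} in Section \ref{sec:two}.

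\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:nopole}, a \emph{form} is a weakly holomorphic modular form of integral weight. Write $L=2^eN$ with $N$ odd and $e\ge2$. The group $\Gamma:=\Gamma_1(2^e)\cap\Gamma(N)$ is contained in $\Gamma_1(L)$. It is the kernel of the surjection
\begin{equation}\label{eq:hom}
\Gamma_0(2^e)\longrightarrow\SL_2(\Z/N\Z)\times(\Z/2^e\Z)^\times,\qquad\gamma\longmapsto(\gamma,\alpha).
\end{equation}
Forms on $\Gamma$ are series in $q^{1/N}$.

The following result is usually stated for holomorphic forms. Multiplying by a power of $\Delta$ gives the version we need.

\begin{proposition}\cite[VII, \S3, especially Corollaire 3.12]{DR}\label{prop:DR}
Let $f$ be an integral form on $\Gamma(L)$ with coefficients in $\Q(e(1/L))$. For every $\gamma\in\SL_2(\Z)$, the coefficients of $f|\gamma$ lie in the same field and have bounded denominators. If $\gamma\in\Gamma_0(2^e)$, then $f|\gamma$ is integral, and $\overline{f|\gamma}=0$ if and only if $\overline f=0$.
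\end{proposition}

The next fact goes back to Serre \cite[\S5]{S}.

\begin{proposition}\label{prop:levelone}
If $f$ is an integral form on $\Gamma_0(2^r)$ of weight $w\in12\Z$, then $\overline f\in k[\Delta,\Delta^{-1}]$.
\end{proposition}

\begin{proof}
Let $U_2\sum a_nq^n:=\sum a_{2n}q^n$. If $r\ge2$, then $U_2(f^2)$ is a form on $\Gamma_0(2^{r-1})$, and its reduction is $\overline f$ with every coefficient squared. So we may assume $r=1$. Then $f/\Delta^{w/12}$ is a Laurent polynomial in the Hauptmodul $h=\Delta(2\tau)/\Delta(\tau)$. Since $h\in q+q^2\Z[[q]]$, this polynomial has coefficients in $\cO$. Finally $\overline h=\Delta$.
\end{proof}

Hence, for an integral form $f$ on $\Gamma$ of weight in $12\Z$ with coefficients in $\Q(e(1/L))$,
\begin{equation}\label{eq:charpoly}
\prod_{\gamma\in\Gamma\backslash\Gamma_0(2^e)}\big(Y-\overline{f|\gamma}\big)\in k[\Delta,\Delta^{-1}][Y].
\end{equation}
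In particular $\overline f$ is algebraic over $k(\Delta)$.

\begin{proposition}\label{prop:commute}
Let $f$ be a form on $\Gamma$ and let $B$ be a power of two. For $\gamma\in\Gamma_0(2^eB^2)$ we have
\begin{equation}\label{eq:commute}
(S_{b,B}f)|\gamma=S_{\alpha^2b,B}(f|\gamma).
\end{equation}
\end{proposition}

\begin{proof}
We have $S_{b,B}f=B^{-1}\sum_{h\bmod B}e(-hNb/B)f(\tau+hN/B)$. Given $h$, choose $h'$ with $h\equiv\alpha^2h'\pmod B$, and put $x=hN/B$ and $x'=h'N/B$. Then
\[
\begin{pmatrix}1&x\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-x'\\0&1\end{pmatrix}
=\begin{pmatrix}\alpha+xc&\beta+x\delta-x'\alpha-xx'c\\ c&\delta-x'c\end{pmatrix}.
\]
Since $h\delta\equiv h'\alpha\pmod B$, this matrix lies in $\Gamma_0(2^e)$ and has the same image as $\gamma$ under \eqref{eq:hom}. So $f(\tau+x)|\gamma=(f|\gamma)(\tau+x')$. Summing over $h$ gives \eqref{eq:commute}.
\end{proof}

Let $p\equiv1\pmod L$ be prime. On forms of weight $w$ on $\Gamma(L)$, the Hecke operator is
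\begin{equation}\label{eq:Hecke}
T_p\sum_n a_nq^n=\sum_n a_{pn}q^n+p^{w-1}\sum_n a_nq^{pn},\qquad n\in\tfrac1L\Z .
\end{equation}
Its double coset consists of the integer matrices of determinant $p$ that are congruent to the identity modulo $L$. This set is normalized by $\SL_2(\Z)$, so
\begin{equation}\label{eq:Heckecommute}
(T_pf)|\gamma=T_p(f|\gamma)\qquad\text{for all }\gamma\in\SL_2(\Z).
\end{equation}

A form $F$ on $\Gamma_1(L)$ with coefficients in $\Z_{(2)}$ is said to have a \emph{pole modulo $2$} if $\ord\overline{F|\gamma}<0$ for some $\gamma\in\Gamma_0(2^e)$.

\section{On dissections of algebraic series}\label{sec:dissect}

Let $\Omega$ be the field of all elements of $k((q^{1/N}))$ that are algebraic over $k(\Delta)$. Fix a valuation $v$ on $\Omega$ that is trivial on $k$ and has $v(\Delta)=-1$. For a nonzero $Q\in k[\Delta,\Delta^{-1}]$, the lowest power of $\Delta$ in $Q$ is $\ord Q$ and the highest is $-v(Q)$. Thus
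\begin{equation}\label{eq:ordv}
\ord Q\le-v(Q).
\end{equation}

\begin{proposition}\label{prop:dissect}
Let $\mathcal N\subset\Omega$ be a finitely generated $k[\Delta^{-1}]$-module. There is a constant $K$ such that
\[
S_{b,B}f\in\Omega\qquad\text{and}\qquad v(S_{b,B}f)\ge-KB^2
\]
for all $f\in\mathcal N$, all powers of two $B$ and all $b\in\Z$.
\end{proposition}

\begin{proof}
We begin with the single series $\Delta$. For odd $a$ and a power of two $m\ge4$, put $\theta_{a,m}:=\sum_{n\equiv a\ (m)}q^{n^2}$, with $n$ running over $\Z$. Modulo $2$ one has \cite[Lemma 2.3]{W3}
\[
\theta_{a,2m}+\theta_{a+m,2m}=\theta_{a,m},\qquad
\theta_{a,2m}\,\theta_{a+m,2m}=\Delta^{m^2/2}\,\theta_{a+m/2,m}^2 .
\]
So $\theta_{a,2m}$ is a root of $Y^2+\theta_{a,m}Y+\Delta^{m^2/2}\theta_{a+m/2,m}^2$. Starting from $\theta_{a,4}=\Delta$, induction gives $\theta_{a,m}\in\Omega$ and $v(\theta_{a,m})\ge-m^2/12$, because $m^2/4+m^2/12=(2m)^2/12$. For $B\ge8$, each $S_{b,B}\Delta$ is zero or some $\theta_{a,B/2}$. Hence
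\begin{equation}\label{eq:Deltabound}
v(S_{b,B}\Delta)\ge-B^2/48 .
\end{equation}

To pass to other series, consider the $k$-algebra homomorphism
\[
\sigma\Big(\sum_n a_nq^n\Big):=\sum_n a_n(1+\varepsilon)^nq^n=\sum_{i\ge0}\varepsilon^i\,D_i\Big(\sum_n a_nq^n\Big)
\]
from $k((q^{1/N}))$ to $k((q^{1/N}))[[\varepsilon]]$. The operator $D_i$ multiplies $a_n$ by $\binom ni$. For $i<B$ the parity of $\binom ni$ depends only on $n$ modulo $B$, and the matrix $\big(\binom ni\big)_{0\le n,i<B}$ is unitriangular. Therefore $D_0,\dots,D_{B-1}$ span the same $\F_2$-space of operators as the $S_{b,B}$.

For $K\ge0$ put
\[
\mathcal R_K:=\Big\{\sum_{i\ge0}y_i\varepsilon^i\in\Omega[[\varepsilon]]:\ v(y_i)\ge-Ki^2\ \text{for all }i\Big\}.
\]
This is a ring, since $i^2+l^2\le(i+l)^2$. For $i\ge1$ we can choose $B\ge8$ with $i<B\le8i$. So \eqref{eq:Deltabound} shows that $\xi:=\sigma(\Delta)-\Delta$ lies in $\mathcal R_2$. Its constant term is zero.

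Now let $f\in\Omega$, and let $P\in k[X,Y]$ be irreducible with $P(\Delta,f)=0$. We claim that $P_Y(\Delta,f)\ne0$. If not, differentiating with respect to $q$ gives $P_X(\Delta,f)=0$ as well, because $d\Delta/dq\ne0$. Then $P$ divides both partial derivatives, so they vanish and $P$ is a square. This is impossible.

Take $\lambda\in\Omega^\times$ and write $\sigma(f)=f+\lambda z$, so that $z$ has constant term zero. Apply $\sigma$ to $P(\Delta,f)=0$ and divide by $\lambda P_Y(\Delta,f)$. The result has the shape
\begin{equation}\label{eq:fixed}
z=c_0+c_1z+\cdots+c_dz^d,\qquad c_l\in\Omega[\xi].
\end{equation}
Here $c_0$ and $c_1$ have constant term zero. For $l\ge2$ the constant term of $c_l$ is $\lambda^{l-1}$ times an element independent of $\lambda$. Fix $\lambda$ with $v(\lambda)$ so large that these constant terms have valuation at least $0$. Then all the $c_l$ lie in $\mathcal R_K$ for some $K$.

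The coefficient of $\varepsilon^i$ on the right of \eqref{eq:fixed} involves only the coefficients of $z$ with index below $i$. By induction on $i$ we get $z\in\mathcal R_K$. After enlarging $K$,
\begin{equation}\label{eq:Dbound}
D_if\in\Omega\qquad\text{and}\qquad v(D_if)\ge-K(1+i^2)\qquad(i\ge0).
\end{equation}

Apply this to $\Delta^{-1}$. Since $v(\Delta^{-1})\ge0$, we find $\sigma(\Delta^{-1})\in\mathcal R_K$ for large $K$, and then $\sigma(k[\Delta^{-1}])\subset\mathcal R_K$. Choose $K$ so large that \eqref{eq:Dbound} also holds for a finite set of generators of $\mathcal N$. As $\sigma$ is a ring homomorphism, \eqref{eq:Dbound} then holds for every $f\in\mathcal N$. Writing $S_{b,B}$ in terms of $D_0,\dots,D_{B-1}$ completes the proof.
\end{proof}

\section{On forms with a pole modulo $2$}\label{sec:pole}

In this section and the next, $F=\sum a(n)q^n$ is a form on $\Gamma_1(L)$ with coefficients in $\Z_{(2)}$. Its weight $w$ is a positive multiple of $12$.

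\begin{proposition}\label{prop:pole}
Suppose that $F$ has a pole modulo $2$. Then there are $\gg X^{4/5}/\log X$ disjoint pairs $\{n,n'\}$ of positive integers up to $X$ with $n\equiv n'\pmod L$ and $a(n)\not\equiv a(n')\pmod2$.
\end{proposition}

It suffices to prove the following statement about two primes.

\begin{proposition}\label{prop:rows}
Suppose that $F$ has a pole modulo $2$. There are constants $K_1,K_2>0$ with the following property. Let $B$ be a large power of two, and let $p'<p$ be primes in $(B^3/2,B^3]$ that are congruent to $1$ modulo $L$. Then $a(pm)\not\equiv a(p'm)\pmod2$ for at least $K_1B$ integers $m$ with $1\le m\le K_2B^2$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:pole}]
Take the largest $B$ with $K_2B^5\le X$. Arrange the primes of Proposition \ref{prop:rows} into $\gg B^3/\log B$ disjoint pairs. Each pair gives at least $K_1B$ pairs $\{pm,p'm\}$. These integers are all different, because $p$ is the only prime factor of $pm$ above $K_2B^2$. We obtain $\gg B^4/\log B$ pairs.
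\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rows}]
Put $f:=T_pF-T_{p'}F$. All constants below are independent of $B$, $p$ and $p'$.

We first place every $\overline{f|\gamma}$ with $\gamma\in\Gamma_0(2^e)$ in one finitely generated module. Let $\cO_L$ be the discrete valuation ring $\cO\cap\Q(e(1/L))$. Choose $\nu\ge0$ such that $2^\nu F|\gamma$ is integral for all $\gamma\in\SL_2(\Z)$. Let $\mathcal M$ be the $\cO_L[j]$-module of forms $g$ of weight $w$ on $\Gamma$, with coefficients in $\cO_L$, such that $2^\nu g|\gamma$ is integral for all $\gamma\in\SL_2(\Z)$.

For $g\in\mathcal M$, the elementary symmetric functions of the $\SL_2(\Z)$-conjugates of $2^\nu g/\Delta^{w/12}$ lie in $\cO_L[j]$. So $\mathcal M$ embeds in the integral closure of $\cO_L[j]$ in the field of modular functions of level $L$ over $\Q(e(1/L))$. That closure is a finite module over the Noetherian ring $\cO_L[j]$. Hence $\mathcal M$ is finitely generated. By \eqref{eq:charpoly}, the reductions of its elements lie in a finitely generated $k[\Delta^{-1}]$-module $\mathcal N\subset\Omega$.

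By \eqref{eq:Hecke}, \eqref{eq:Heckecommute} and Proposition \ref{prop:DR}, we have $f|\gamma\in\mathcal M$ for all $\gamma\in\Gamma_0(2^e)$. Proposition \ref{prop:dissect} now gives
\begin{equation}\label{eq:vbound}
v\big(S_{b,B}\overline{f|\gamma}\big)\ge-KB^2\qquad\big(b\in\Z,\ \gamma\in\Gamma_0(2^e)\big).
\end{equation}

Next we locate the negative exponents. Let $-\rho<0$ be the least value of $\ord\overline{F|\gamma}$ on $\Gamma_0(2^e)$. The map \eqref{eq:hom} is still surjective on $\Gamma_0(2^eB^2)$, so this value is attained at some $\gamma_0\in\Gamma_0(2^eB^2)$. Since $p'>N\rho$, the first sum in \eqref{eq:Hecke} contributes no negative exponent to $\overline{f|\gamma}$. So $\overline{f|\gamma}$ has at most $2N\rho$ negative exponents, all at least $-\rho B^3$. Moreover the exponent $-p\rho$ occurs in $\overline{f|\gamma_0}$.

Let $\alpha_0$ be the upper left entry of $\gamma_0$, and choose $b\in\Z$ with $\alpha_0^2b\equiv-p\rho\pmod{B\Z_{(2)}}$. Let $2^\kappa$ be the exact power of two dividing $N\rho$. For large $B$ it is also the exact power dividing $b$. Consequently the map $\alpha\mapsto\alpha^2b$ from $(\Z/B\Z)^\times$ to $\Z/B\Z$ misses $0$, and its fibres have at most $2^{\kappa+2}$ elements.

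By \eqref{eq:commute}, the reduction of $(S_{b,B}f)|\gamma_0$ is nonzero. Also by \eqref{eq:commute}, $S_{b,B}f$ is a form on $\Gamma(LB^2)$. Proposition \ref{prop:DR}, applied at level $LB^2$, shows that
\[
S_{\alpha^2b,B}\overline{f|\gamma}\ne0\qquad\text{for every }\gamma\in\Gamma_0(2^eB^2).
\]
For $B\ge2^e$, the form $(S_{b,B}f)|\gamma$ depends only on the image $(\gamma,\alpha)$ in
\[
H:=\SL_2(\Z/N\Z)\times(\Z/B\Z)^\times,
\]
and $\Gamma_0(2^eB^2)$ maps onto $H$. Thus $Q:=\prod_{H}(S_{b,B}f)|\gamma$ is an integral form on $\Gamma_0(2^eB^2)$ with $\overline Q\ne0$. Proposition \ref{prop:levelone}, \eqref{eq:ordv} and \eqref{eq:vbound} yield
\begin{equation}\label{eq:norm}
\sum_H\ord S_{\alpha^2b,B}\overline{f|\gamma}=\ord\overline Q\le-v(\overline Q)\le|H|\,KB^2\ll B^3 .
\end{equation}

There are $O(1)$ different forms $f|\gamma$, and each has $O(1)$ negative exponents modulo $2$. By the bound on the fibres, only $O(1)$ terms on the left of \eqref{eq:norm} are negative, and each is at least $-\rho B^3$. No term is zero. The positive terms therefore sum to $O(B^3)$.

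Exactly $B/2^e$ of the terms have $\gamma\in\Gamma$, and these are the numbers $\ord S_{\alpha^2b,B}\overline f$ with $\alpha\equiv1\pmod{2^e}$. For a suitable $K_2$, at least half of them lie in $[1,K_2B^2]$. By the bound on the fibres again, they supply at least $B/2^{e+\kappa+3}$ different exponents $m$ of $\overline f$. Since $0<m<p'$, the coefficient of $q^m$ in $f$ is $a(pm)-a(p'm)$.
\end{proof}

\section{On forms without a pole modulo $2$}\label{sec:nopole}

\begin{proposition}\label{prop:nopole}
Suppose that $F$ has no pole modulo $2$. Then $a(n)$ is even for almost all $n$. If $a(n_0)$ is odd for some $n_0\ge1$ whose squarefree part does not divide $L$, then $a(n)$ is odd for $\gg X/\log X$ integers $n\le X$.
\end{proposition}

\begin{proof}
Let $B$ be a power of two with $B\nmid b$. We first show that $g:=S_{b,B}\overline F$ is the reduction of a cusp form on $\Gamma_1(LB^2)$ with integer coefficients.

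By \eqref{eq:commute}, $S_{b,B}F$ is a form on $\Gamma_1(LB^2)$, and the reduction of $(S_{b,B}F)|\gamma$ has positive order for every $\gamma\in\Gamma_0(2^eB^2)$. In \eqref{eq:charpoly}, taken at level $LB^2$, all coefficients except the leading one therefore lie in $\Delta k[\Delta]$. Apply an $\F_2$-linear map $k\to\F_2$ that fixes $1$. Since $g\in\F_2[[q]]$, we obtain some $d\geq1$ with
\[
g^d\in\Delta\mathcal A,\qquad\text{where }\mathcal A:=\sum_{0\le i<d}\F_2[\Delta]\,g^i .
\]
In particular $\mathcal A$ is a ring containing $g$.

Choose $u$ so large that $\Delta^u(S_{b,B}F)^i$ is a cusp form for all $i<d$. Multiplying by powers of $\vartheta^2$ equalizes weights, so every element of $\Delta^u\mathcal A$ is the reduction of a cusp form on $\Gamma_1(LB^2)$ with coefficients in $\Z_{(2)}$. If $2^l\ge du$, then $g^{2^l}\in\Delta^u\mathcal A$. The operator $U_2$ preserves cusp forms of even level, and $U_2^l(g^{2^l})=g$. After clearing an odd denominator we have the required cusp form $G$.

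By Serre's theorem \cite[Th\'eor\`eme 4.7]{S}, almost all coefficients of $G$ are even. So the $n$ with $a(n)$ odd have upper density at most $1/B$. As $B$ is arbitrary, the first assertion follows.

For the second, take $b=n_0$ and $B>n_0$. Let $p_0\nmid L$ be a prime dividing $n_0$ to an odd power $p_0^i$. The Hecke and diamond operators preserve the lattice of cusp forms with integer coefficients \cite[\S\S12.3--12.4]{DI}. In the ring that they generate, $T_{p_0}$ divides $T_{p_0^i}$ because $i$ is odd. The coefficient of $T_{p_0^i}G$ at $n_0/p_0^i$ is odd. Hence $T_{p_0}G$ has an odd coefficient, say at $m\ge1$.

By Deligne's Galois representations and Chebotarev's theorem, the primes $p$ with $T_pG\equiv T_{p_0}G\pmod2$ have positive density; see \cite{S}. For each such $p>m$ the number $a(pm)$ is odd.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

For \eqref{eq:odd} let $n_0$ be as in the theorem. For \eqref{eq:even} let $n_0$ be any positive integer in the class. Choose a prime $\ell$ congruent to $-1$ modulo $8n_0Lt$ and modulo each $d$ in the definition of admissibility. By quadratic reciprocity, $n_0$ and each $d$ are nonzero squares modulo $\ell$, while $-1$ is not a square. So no exponent $-du^2$ is congruent to $n_0$ modulo $\ell$.

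Restricting the harmonic Maass form to the class of $n_0$ modulo $t\ell$ therefore removes its non-holomorphic part. For a suitable $i\geq0$,
\[
G:=\vartheta^i\sum_{n\equiv n_0\ (t\ell)}a(n)q^n
\]
is a weakly holomorphic form on $\Gamma_1(Lt^2\ell^2)$ whose weight is a positive multiple of $12$. The factor $\vartheta^i$ does not change any parity.

Suppose that $G$ has a pole modulo $2$. In each pair from Proposition \ref{prop:pole}, the member with an odd coefficient is congruent to $n_0$ modulo $t\ell$, and so the other member is too. This gives both \eqref{eq:even} and \eqref{eq:odd}.

Otherwise we use Proposition \ref{prop:nopole}. Almost all $a(n)$ with $n\equiv n_0\pmod{t\ell}$ are even, which gives \eqref{eq:even}. Under the hypothesis of \eqref{eq:odd}, the squarefree part of $n_0$ does not divide $Lt^2\ell^2$, because $\ell\nmid n_0$. So \eqref{eq:odd} follows as well. \qed

\section{Proof of Theorem \ref{thm:rank}}\label{sec:rank}

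With $(x)_n:=\prod_{0\le i<n}(1-xq^i)$, let $R(z;\tau)$ be the rank or the crank generating function,
\[
\sum_{n\ge0}\frac{q^{n^2}}{(e(z)q)_n(e(-z)q)_n}\qquad\text{or}\qquad\frac{(q)_\infty}{(e(z)q)_\infty(e(-z)q)_\infty}.
\]
For $n\le1$ we define the counts by these series. The next result is due to Zwegers \cite{Zw} and Bringmann and Ono \cite{BO} for the rank; see also \cite{BFOR}. For the crank it is the transformation law of Jacobi's theta function.

\begin{proposition}\label{prop:completion}
For $z\in\Q\setminus\Z$ there is a function $R^-(z;\tau)$ such that
\[
\Phi(z;\tau):=\eta(\tau)\Big(\frac{q^{-1/24}R(z;\tau)}{\sin\pi z}+R^-(z;\tau)\Big)
\]
has period $2$ in $z$ and satisfies, in weight $1$,
\[
\Phi(b/M;\,\cdot\,)|\gamma=\Phi(\delta b/M;\,\cdot\,)\qquad\big(M\nmid b,\ \gamma\in\Gamma_0(2M^2)\big).
\]
The quotient $\Phi(z;24\tau)/\eta(24\tau)$ is a harmonic Maass form of weight $1/2$. Its non-holomorphic part is $R^-(z;24\tau)$, which is supported on exponents $-u^2$ and tends to $0$ as $\operatorname{Im}\tau\to\infty$. For the crank, $R^-=0$.
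\end{proposition}

This covers the deviations $s(n)-p(n)/M$ studied in \cite{M}. The remaining term $p(n)/M$ has weight $-1/2$, and we raise its weight with an Eisenstein series. Let $T$ be four times the largest power of two dividing $M$. For odd $x$, Hecke's series
\[
E_x:=\frac12-\Big\{\frac xT\Big\}+\sum_{n\ge1}\Big(\sum_{\substack{d\mid n\\ d\equiv x\ (T)}}1-\sum_{\substack{d\mid n\\ d\equiv-x\ (T)}}1\Big)q^n
\]
has weight $1$ and satisfies $E_x|\gamma=E_{\alpha x}$ for $\gamma\in\Gamma_0(T)$ \cite[\S4.8]{DS}. Here $\{\cdot\}$ is the fractional part. Put $E:=E_1/(\frac12-\frac1T)$, so that $E\equiv1\pmod T$ over $\Z_{(2)}$. Define
\[
\Psi(\tau):=\frac1M\Big(E(\tau)+\sum_{b=1}^{M-1}e\Big(-\frac{ab}M\Big)\sin\Big(\frac{\pi b}M\Big)\Phi\Big(\frac bM;\tau\Big)\Big),\qquad\widehat F(\tau):=\frac{\Psi(24\tau)}{\eta(24\tau)}.
\]
The holomorphic part of $\widehat F$ is
\begin{equation}\label{eq:F}
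F=\sum_{n\ge0}s(n)q^{24n-1}+\frac{E(24\tau)-1}{M\,\eta(24\tau)}\equiv\sum_{n\ge0}s(n)q^{24n-1}\pmod2 .
\end{equation}
It is admissible of level $L:=576TM^2$.

\begin{proof}[Proof of Corollary \ref{cor:Lewis}]
Take the corresponding combination of the series \eqref{eq:F}, and the class $24r-1$ modulo $24t$. For $n\ge2$, the integer $24n-1$ is prime to $6$ and is not a square. Its squarefree part therefore does not divide $24Lt$. So a single odd value is enough to apply \eqref{eq:odd}.
\end{proof}

For Theorem \ref{thm:rank} we look for a pole modulo $2$. For a positive odd integer $x$, put
\[
\phi(x):=\#\{i\in\Z:\ |i|<x/2,\ i\equiv ax\ (\mathrm{mod}\ M)\}.
\]
We have $\phi(x+2M)=\phi(x)+2$. So the parity of $\phi(x)$ depends only on $x$ modulo $2M$, and it makes sense for every odd $x$.

\begin{proposition}\label{prop:constant}
For $\gamma\in\Gamma_0(TM^2)$, the holomorphic part of $(\Psi|\gamma)/\eta$ is $\psi(\alpha)q^{-1/24}+O(q^{23/24})$, where $\psi(\alpha)\in\Z_{(2)}$ and $\psi(\alpha)\equiv\phi(\alpha)\pmod2$.
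\end{proposition}

\begin{proof}
By Proposition \ref{prop:completion}, the expansion has this shape, with
\[
M\psi(\alpha)=\frac{1/2-\{\alpha/T\}}{1/2-1/T}+\sum_{b=1}^{M-1}e\Big(-\frac{ab}M\Big)\frac{\sin(\pi b/M)}{\sin(\pi\delta b/M)}.
\]
Choose $x>0$ with $x\equiv\alpha\pmod{TM}$. The first term is congruent to $x$ modulo $(T/2)\Z_{(2)}=2M\Z_{(2)}$. The summand has period $M$ in $b$, and $\delta x\equiv1\pmod{2M}$. Replacing $b$ by $xb$ turns the sum into
\[
\sum_{b=1}^{M-1}e\Big(-\frac{axb}M\Big)\sum_{|i|<x/2}e\Big(\frac{ib}M\Big)=M\phi(x)-x .
\]
The congruence follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Suppose first that $M\in\{3,5\}$ and $a\equiv\pm1\pmod M$. We have
\[
N(1,3;2)=C(1,3;2)=N(1,5;2)=C(1,5;4)=1 .
\]
So Theorem \ref{thm:gap} applies to \eqref{eq:F} in the class $-1$ modulo $24$, with $n_0=47$ or $n_0=95$.

In every other case there is an $x$ prime to $2M$ with $\phi(x)=1$.
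\begin{itemize}
\item If $a=0$, take $x=1$.
\item If $M$ is even, take $x=M-1$. The integers $|i|<x/2$ then represent each class except $M/2$ exactly once, and $ax\equiv-a$.
\item If $M\ge3$ is odd and $4a\not\equiv\pm1$, take $x=M-2$. Only the classes $\pm(M-1)/2$ are missed, and $ax\equiv-2a$ is not one of them.
\item If $M\ge7$ is odd and $4a\equiv\pm1$, take $x=M-4$. Then $ax\equiv\mp1$.
\end{itemize}
Adding a multiple of $2M$, we make $x$ prime to $L$.

Fix a class $r$ modulo $t$ with $\gcd(t,6M)=1$; the value $t=1$ is allowed. Choose a prime $\ell\equiv3\pmod4$ that does not divide $Lt$, and put $u:=t\ell$. Choose $n_0$ with $n_0\equiv24r-1\pmod t$ and $n_0\equiv1\pmod\ell$. Then $-n_0$ is not a square modulo $\ell$, so
\begin{equation}\label{eq:G}
G(\tau):=\frac{\vartheta(\tau)^{23}}u\sum_{h\bmod u}e\Big(-\frac{hn_0}u\Big)\widehat F\Big(\tau+\frac hu\Big)
\end{equation}
is a weakly holomorphic form of weight $12$ on $\Gamma_1(Lu^2)$. Modulo $2$ it is the part of $F$ on the class $n_0$ modulo $u$.

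The function $\vartheta(\tau)^{23}/\eta(24\tau)$ is modular of weight $11$ on $\Gamma_0(576)$, up to sign. For $\gamma\in\Gamma_0(L)$ we have $24\gamma\tau=\gamma'(24\tau)$, where $\gamma'\in\Gamma_0(TM^2)$ has the same diagonal as $\gamma$. Proposition \ref{prop:constant} gives
\begin{equation}\label{eq:growth}
(\vartheta^{23}\widehat F)|\gamma=\big(\pm\psi(\alpha)+o(1)\big)q^{-1}\qquad(\operatorname{Im}\tau\to\infty).
\end{equation}
In particular $\widehat F(\alpha/c+iy)\ll y^{-1/2}e^{2\pi/(c^2y)}$ as $y\to0^+$, for every reduced fraction $\alpha/c$ with $L\mid c$.

Now take $\gamma$ with $\alpha=x$ and $c=L$. Let $\tau=-\delta/L+iY$ with $Y\to\infty$, so that $\gamma\tau=x/L+i/(L^2Y)$. For $h\not\equiv0\pmod u$, the denominator of $x/L+h/u$ is a multiple of $L$ and is at least $5L$. Such terms contribute $O(e^{2\pi Y/25})$ to $G|\gamma$. The term $h=0$ is given by \eqref{eq:growth}. Hence $G|\gamma$ begins with $\pm\psi(x)u^{-1}q^{-1}$, and this coefficient is odd.

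So $G$ has a pole modulo $2$, and Proposition \ref{prop:pole} applies. In each of its pairs, the member with an odd coefficient is $-1$ modulo $24$ and $n_0$ modulo $u$, and therefore so is the other. By \eqref{eq:F}, each pair gives one odd and one even value of $s(n)$ with $n\equiv r\pmod t$.
\end{proof}

\section{On ranks and cranks modulo powers of two}\label{sec:two}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We keep the notation of Section \ref{sec:rank}. Now $TM^2$ is a power of two, and $L=9\cdot2^e$. Let $\ell>3$ be a prime, and let $n_0$ be an integer such that $-n_0$ is not a square modulo $\ell$. Define $G$ by \eqref{eq:G} with $u=\ell$, and put $B:=4M$. We claim that the form $S_{-1,B}G$ on $\Gamma_1(L\ell^2B^2)$ has no pole modulo $2$. By \eqref{eq:commute}, we must show for $\gamma\in\Gamma_0(2^eB^2)$ that $\overline{G|\gamma}$ has no negative exponent congruent to $-\alpha^2$ modulo $B$.

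Consider the term of \eqref{eq:G} with index $h$. Let $\omega$ be the positive rational for which
\[
(\alpha',c'):=\omega\cdot\big(\alpha+hc/\ell,\ c/24\big)
\]
is a pair of coprime integers. Then $\omega$ is a unit of $\Z_{(2)}$, we have $TM^2\mid c'$, and $\alpha'\equiv\omega\alpha\pmod B$. If $\gamma'\in\SL_2(\Z)$ has first column $(\alpha',c')$, then
\[
24(\gamma\tau+h/\ell)=\gamma'\tau',\qquad\tau'=24\omega^{-2}\tau+x_0,\qquad x_0\in\Q .
\]
The term therefore contributes a constant times $\vartheta(\tau)^{23}(\Psi|\gamma')(\tau')/\eta(\tau')$ to $G|\gamma$. The constant lies in $\cO$, by Proposition \ref{prop:DR} applied to $\vartheta(\tau)^{23}/\eta(24\tau+24h/\ell)$.

The non-holomorphic parts cancel in the sum over $h$. By Proposition \ref{prop:constant}, the only negative exponent that this term can contribute modulo $2$ is $-\omega^{-2}$, and its coefficient lies in $\psi(\alpha')\cO$. If $\omega^{-2}\equiv\alpha^2\pmod B$, then $\alpha'^2\equiv1\pmod{4M}$, so $\alpha'\equiv\pm1\pmod{2M}$. Since $a\not\equiv0\pmod M$, we have $\phi(1)=0$ and $\phi(2M-1)=2$. Thus $\psi(\alpha')$ is even, and the claim follows.

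The congruence $24n-1\equiv-1\pmod B$ says that $M/2$ divides $n$. By Proposition \ref{prop:nopole}, $s(n)$ is even for almost all such $n$ for which $1-24n$ is not a square modulo $\ell$. The $n$ for which $1-24n$ is a square modulo every prime $5\le\ell\le Y$ have density $\prod_\ell(\ell+1)/(2\ell)$. This tends to $0$ as $Y\to\infty$, which proves the first assertion.

If $s(n)$ is odd for a positive multiple $n$ of $M/2$, take $n_0=24n-1$, and choose $\ell>3$ so that $-n_0$ is not a square modulo $\ell$. Then $n_0$ is prime to $6\ell$ and is not a square. The second part of Proposition \ref{prop:nopole} gives the bound $\gg X/\log X$.
\end{proof}

\end{document}
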